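\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{First-Order Equations and the Heat Semigroup for Dunkl Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"osler proved that Dunkl's Laplacian generates a positive contraction
semigroup on $C_0(\R^N)$, whose explicit kernel is strictly positive and
solves the heat equation for all bounded continuous initial data. We give an
elementary proof for every finite reflection group and every nonnegative
multiplicity function. It rests on one lemma: a real joint eigenfunction of
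the Dunkl operators which is positive at the origin is positive everywhere.
Since the heat kernel solves a first-order system, this lemma gives its sign,
its total mass and the semigroup law. The proof uses neither the Dunkl
transform nor a generation theorem for semigroups.
\end{abstract}

\noindent Running title: First-order equations and the Dunkl heat semigroup.

\section{Introduction}

Much of Euclidean analysis survives when partial derivatives are replaced by
the operators which Dunkl \cite{D1} attached to a finite reflection group
$G\subset O(N,\R)$. Let $R$ be the root system of $G$, scaled so that
$|\alpha|^2=2$ for every root, and let $R_+$ be a positive subsystem. Write
$\sigma_\alpha x=x-\langle\alpha,x\rangle\alpha$, and fix a $G$-invariant
function $k:R\to[0,\infty)$. The Dunkl operators and their Laplacian are
\[
T_if(x)=\partial_if(x)+\sum_{\alpha\in R_+}k(\alpha)\,\alpha_i\,
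\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},\qquad
\Delta_k=\sum_{i=1}^N T_i^2 .
\]
The counterpart of $e^{\langle x,y\rangle}$ is Dunkl's kernel $K(x,y)$, which
solves $T_if=y_if$, $f(0)=1$ in the variable $x$. Put
\[
w_k(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k(\alpha)},\quad
\gamma=\sum_{\alpha\in R_+}k(\alpha),\quad \kappa=\gamma+\frac N2,\quad
c_k^{-1}=\int_{\R^N}e^{-|x|^2}w_k(x)\,dx .
\]
For $t>0$, the heat kernel and the heat operators are defined by
\begin{align}
\Gamma_k(x,y,t)&=\frac{c_k}{(4t)^{\kappa}}\,e^{-(|x|^2+|y|^2)/4t}\,
K\Bigl(\frac{x}{2t},y\Bigr),\label{Gamma}\\
H(t)f(x)&=\int_{\R^N}\Gamma_k(x,y,t)f(y)\,w_k(y)\,dy,\label{H}
\end{align}
and $H(0)$ is the identity.

The main theorem of R\"osler's paper \cite{R1} says that $K$ and $\Gamma_k$
are strictly positive, that $H(t)f$ solves the Cauchy problem for
$\partial_tu=\Delta_ku$ whenever $f$ is bounded and continuous, and that the
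$H(t)$ form a positive contraction semigroup on $C_0(\R^N)$ generated by the
closure of $\Delta_k$. Her proof treats Schwartz data first, using the
inversion theorem for the Dunkl transform, the invariance of the Schwartz
space under that transform, and Dunkl's reproducing formula for $K$. A maximum
principle for $\Delta_k$ and a version of the Lumer--Phillips theorem then
show that the semigroup is positive, and the sign of $K$ follows. In the later
account \cite{R3}, the sign of $K$ comes from the positivity of the
intertwining operator \cite{R2}. It is remarked there that direct calculations
are then possible, but the proof given again uses the Lumer--Phillips theorem.

Two shorter arguments for the sign of such a kernel are close to ours.
Schapira \cite[Lemma~3.1]{S} treats the trigonometric analogue of $K$. He takes
a zero of minimal norm, distinguishes regular from singular points, shows that
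derivatives of all orders vanish, and concludes by analyticity. Jiang, Jing,
Liu and Wang \cite[Section~2]{JJLW} apply the Feynman--Kac formula for a Markov
chain of reflections to the equation satisfied by $K$ along rays. This gives
the stronger result of \cite{R2}. We take the zero of minimal norm from
Schapira, and the ray equation and its integrating factor from de Jeu
\cite{dJ} and R\"osler and de Jeu \cite{RdJ}. Together they reduce positivity
to the sign of one derivative, without a case distinction or a stochastic
process.

The main point of this paper is that the same lemma also replaces the harmonic
analysis. It implies uniqueness for the system $T_if=y_if$, so that
$\Gamma_k(\cdot,y,t)$ is determined up to a factor by
\begin{equation}\label{first}
(x_i+2tT_i)\,v=y_i\,v\qquad(i=1,\ldots,N).
\end{equation}
The heat equation, the mass, the variance and the semigroup law each follow in
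a few lines. These identities themselves are known: see \cite{ADH} for
\eqref{first}, \cite{RV} for moments of the heat kernel, and
\cite[Section~2]{R3} for the polynomial form of the commutation rules used
below. Our contribution is to derive the theorem from the first-order system.
None of the tools listed above from \cite{R1} and \cite{R2} is needed.

Section 2 records what we take from Dunkl's theory, namely the defining
properties of $K$ and integration by parts, and it supplies a routine growth
estimate. Section 3 contains the proof of the main result, Theorem \ref{main}.
Section 4 is a supplement. It adds the usual uniqueness argument for the Cauchy
problem, and it obtains the Rodrigues and Mehler formulas of \cite{R1} as
by-products.

\section{Preliminaries}

We write $\mathcal S$ for the Schwartz space on $\R^N$, and $\mathcal M$ for
the space of smooth functions each of whose derivatives has at most polynomial
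growth. The formula
\[
\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle}
=\int_0^1\partial_\alpha f\bigl(x-s\langle\alpha,x\rangle\alpha\bigr)\,ds
\]
defines the quotient on the reflecting hyperplane. Using its right side where
$|\langle\alpha,x\rangle|\le1$ and its left side elsewhere, one sees that $T_i$
preserves $\mathcal S$ and $\mathcal M$. Set
\[
\rho=\sum_{i=1}^Nx_i\partial_i,\qquad
Jf=\sum_{\alpha\in R_+}k(\alpha)\,f\circ\sigma_\alpha .
\]
For $f,g\in C^1(\R^N)$, the definition of $T_i$ gives at once
\begin{gather}
T_i(gf)=(\partial_ig)f+g\,T_if\quad\text{if $g$ is radial},\label{product}\\
\sum_ix_iT_if=(\rho+\gamma-J)f,\qquad
\sum_iT_i(x_if)=(\rho+N+\gamma+J)f.\label{euler}
\end{gather}

We quote two standard facts. The first is the existence of the kernel
(\cite{D2}; see also \cite{dJ}): $K$ is an entire function on $\C^N\times\C^N$
with
\begin{equation}\label{K}
\begin{gathered}
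T_i^xK(x,y)=y_iK(x,y),\qquad K(0,y)=1,\\
K(x,y)=K(y,x),\qquad K(\lambda x,y)=K(x,\lambda y)\quad(\lambda\in\C).
\end{gathered}
\end{equation}
In particular, $\Gamma_k$ is symmetric in $x$ and $y$ and agrees with the
kernel of \cite{R1}. The second is integration by parts
(\cite[Lemma~2.9]{D3}; see also \cite[Section~2]{R3}): for $f,g\in\mathcal S$,
\begin{equation}\label{parts}
\int_{\R^N}(T_if)\,g\,w_k\,dx=-\int_{\R^N}f\,(T_ig)\,w_k\,dx .
\end{equation}
This extends to $g\in\mathcal M$ on replacing $g$ by $e^{-\epsilon|x|^2}g$ and
letting $\epsilon\to0$.

The following estimate serves only to control the integrals \eqref{H}. The
underlying bounds on $K$ are well known (\cite{D2}, \cite{dJ}), and we include
their proof.

\begin{lemma}\label{growth}
Let $D$ be a partial derivative of any order $\ge 0$ in $(x,t)$, and let
$I\subset(0,\infty)$ be compact. There are constants $C,m,c>0$ such that
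\[
|D\Gamma_k(x,y,t)|\le C(1+|x|+|y|)^m\,e^{-c(|x|-|y|)^2}
\qquad(x,y\in\R^N,\ t\in I).
\]
Moreover, $\Gamma_k(\cdot,y,t)\in\mathcal S$ and
$H(t)\mathcal S\subset\mathcal S$.
\end{lemma}

\begin{proof}
Expand $K(\cdot,y)=\sum f_n$ into homogeneous polynomials, and let $a_n$ be the
maximum of $|f_n|$ on the unit ball of $\C^N$. By \eqref{euler} and \eqref{K},
$(n+\gamma)f_n=Jf_n+\langle\cdot,y\rangle f_{n-1}$, so $na_n\le|y|a_{n-1}$.
Hence
\begin{equation}\label{exp}
|K(z,y)|\le e^{|z||y|}\qquad(z\in\C^N,\ y\in\R^N).
\end{equation}
Cauchy's inequalities on a polydisc of radius $(1+|y|)^{-1}$ give
$|\partial_x^\nu K(x,y)|\le C_\nu(1+|y|)^{|\nu|}e^{|x||y|}$, and the estimate
follows on differentiating \eqref{Gamma}. Since
$1+|x|\le(1+|y|)\bigl(1+\bigl||x|-|y|\bigr|\bigr)$, it implies
$(1+|x|)^l|D\Gamma_k|\le C_l(1+|y|)^{l+m}$ for every $l\ge0$. This proves the
last two claims.
\end{proof}

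Thus, if $f$ is continuous and of polynomial growth, $H(t)f(x)$ is smooth on
$\R^N\times(0,\infty)$, and both derivatives and Dunkl operators may be applied
under the integral sign.

\section{Positive eigenfunctions and the heat semigroup}

We begin with the lemma on which the proof rests.

\begin{lemma}\label{key}
Let $y\in\R^N$, and let $f\in C^1(\R^N)$ satisfy $T_if=y_if$ for
$i=1,\ldots,N$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] If $f$ is real and $f(0)>0$, then $f>0$ on $\R^N$.
\item[\rm(ii)] In all cases $f=f(0)K(\cdot,y)$. Moreover, $K(\cdot,y)>0$ on
$\R^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $f$ has a zero $x\ne0$ of minimal norm, and $f>0$ on the open
ball of radius $|x|$ about $0$. The reflections preserve this ball. By
\eqref{euler} we have $(\rho+\gamma-\langle\cdot,y\rangle)f=Jf$, and therefore
\[
\frac{d}{ds}\Bigl[s^\gamma e^{-s\langle x,y\rangle}f(sx)\Bigr]
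=s^{\gamma-1}e^{-s\langle x,y\rangle}\,(Jf)(sx)\ \ge\ 0\qquad(0<s<1).
\]
But the bracket is positive at $s=1/2$ and zero at $s=1$, a contradiction.

(ii) Real and imaginary parts of solutions are solutions. If $h$ is a solution
with $h(0)=0$, then (i) gives $\operatorname{Re}(K(\cdot,y)+\lambda h)>0$ for
every $\lambda\in\C$, which forces $h=0$. Take $h=f-f(0)K(\cdot,y)$ for the
first claim. Taking $h=\operatorname{Im}K(\cdot,y)$ shows that $K(\cdot,y)$ is
real, so it is positive by (i).
\end{proof}

To carry this over to the heat kernel, put $A_i(t)=x_i+2tT_i$.

\begin{lemma}\label{system}
Let $t>0$ and $y\in\R^N$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The $C^1$ solutions of $A_i(t)v=y_iv$ $(i=1,\ldots,N)$ are
exactly the multiples of $\Gamma_k(\cdot,y,t)$.
\item[\rm(ii)] For $f\in\mathcal M$ we have $\,H(t)(x_if)=A_i(t)H(t)f\,$ and
$\,H(t)T_if=T_iH(t)f$.
\end{enumerate}
\end{lemma}

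\begin{proof}
Write $v(x)=e^{-|x|^2/4t}g(x/2t)$. By \eqref{product},
$A_i(t)v(x)=e^{-|x|^2/4t}(T_ig)(x/2t)$, so (i) follows from \eqref{K} and
Lemma \ref{key}. Applying $A_i(t)$ under the integral in \eqref{H} gives the
first rule in (ii). By (i) and the symmetry of $\Gamma_k$,
\[
T_i^x\Gamma_k=\frac{y_i-x_i}{2t}\,\Gamma_k=-T_i^y\Gamma_k ,
\]
and \eqref{parts} gives the second rule.
\end{proof}

\begin{proposition}\label{kernel}
For $x,y\in\R^N$ and $s,t>0$:
\begin{enumerate}\itemsep=2pt
\item[\rm(1)] $\partial_t\Gamma_k=\Delta_k^x\Gamma_k$;
\item[\rm(2)] $\int_{\R^N}\Gamma_k(x,z,t)\,w_k(z)\,dz=1$;
\item[\rm(3)] $\int_{\R^N}|z-x|^2\,\Gamma_k(x,z,t)\,w_k(z)\,dz=4\kappa t$;
\item[\rm(4)] $\int_{\R^N}\Gamma_k(x,z,s)\,\Gamma_k(z,y,t)\,w_k(z)\,dz
=\Gamma_k(x,y,s+t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) All operators act in $x$ and $t$. By Lemma \ref{system}(i) and
\eqref{euler},
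\[
|y|^2\Gamma_k=\sum_iA_i(t)^2\Gamma_k
=\bigl(|x|^2+4t(\rho+\kappa)+4t^2\Delta_k\bigr)\Gamma_k .
\]
Since $t\partial_t+\rho$ annihilates $K(x/2t,y)$, formula \eqref{Gamma} gives
$4t(t\partial_t+\rho+\kappa)\Gamma_k=(|y|^2-|x|^2)\Gamma_k$. This is the same
equation with $\partial_t$ in place of $\Delta_k$.

(2) We have $T_iH(t)1=H(t)T_i1=0$. By Lemma \ref{key} with $y=0$, the function
$H(t)1$ is constant. Its value at $0$ is
$c_k(4t)^{-\kappa}\int e^{-|z|^2/4t}w_k(z)\,dz=1$.

(3) By (2) and Lemma \ref{system}(ii), $H(t)x_i=A_i(t)1=x_i$. Hence
$H(t)|x|^2=\sum_iA_i(t)x_i=|x|^2+4\kappa t$, by \eqref{euler}. Now expand
$|z-x|^2$.

(4) The left side is $v(x)$, where $v=H(s)\Gamma_k(\cdot,y,t)$. By Lemma
\ref{system},
\[
A_i(s+t)\,v=\bigl(A_i(s)+2tT_i\bigr)v=H(s)A_i(t)\Gamma_k(\cdot,y,t)=y_iv ,
\]
so $v$ is a multiple of $\Gamma_k(\cdot,y,s+t)$. Both functions have integral
$1$ against $w_k$, by (2), symmetry and Tonelli's theorem. Hence they are
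equal.
\end{proof}

We can now prove R\"osler's theorem. The statement comprises Theorems 4.7, 4.8
and 4.11 and Corollaries 4.9 and 4.10 of \cite{R1}.

\begin{theorem}\label{main}
Let $G$ be any finite reflection group, and let $k\ge0$.
\begin{enumerate}\itemsep=0pt
\item[\rm(1)] $K(x,y)>0$ and $\Gamma_k(x,y,t)>0$ for all $x,y\in\R^N$ and
$t>0$.
\item[\rm(2)] For $f\in C_b(\R^N)$, the function $u(x,t)=H(t)f(x)$ is
continuous on $\R^N\times[0,\infty)$ and smooth for $t>0$. It satisfies
\[
\partial_tu=\Delta_ku\quad(t>0),\qquad u(\cdot,0)=f,\qquad|u|\le\|f\|_\infty .
\]
\item[\rm(3)] The $H(t)$, $t\ge0$, form a positive, strongly continuous
contraction semigroup on $C_0(\R^N)$ which leaves $\mathcal S$ invariant. The
operator $\Delta_k$ with domain $\mathcal S$ is closable in $C_0(\R^N)$, and
its closure is the generator of this semigroup.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) is contained in Lemma \ref{key}.

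(2) Smoothness and the heat equation follow from Lemma \ref{growth} and
Proposition \ref{kernel}(1). The bound holds because
$\Gamma_k(x,y,t)w_k(y)\,dy$ is a probability measure. For $\delta>0$,
Chebyshev's inequality and Proposition \ref{kernel}(3) give
\begin{equation}\label{cheb}
|H(t)f(x)-f(x)|\le\sup_{|y-x|\le\delta}|f(y)-f(x)|
+\frac{8\kappa t}{\delta^2}\,\|f\|_\infty .
\end{equation}
So $H(t)f\to f$ locally uniformly as $t\to0$, and $u$ is continuous up to
$t=0$.

(3) The $H(t)$ are positive contractions of $C_b(\R^N)$, and they form a
semigroup by Proposition \ref{kernel}(4). They preserve $\mathcal S$ by Lemma
\ref{growth}, and hence also its closure $C_0(\R^N)$. Functions in $C_0(\R^N)$
are uniformly continuous, so \eqref{cheb} gives strong continuity. Let $L$ be
the generator. For $f\in\mathcal S$, part (2) and Lemma \ref{system}(ii) give
$\partial_tH(t)f=H(t)\Delta_kf$ pointwise. Therefore
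\[
\frac{H(t)f-f}{t}=\frac1t\int_0^tH(s)\Delta_kf\,ds\ \longrightarrow\ \Delta_kf
\quad\text{uniformly as }t\to0 .
\]
Thus $L$ extends $\Delta_k|_{\mathcal S}$. Finally, we use the elementary core
lemma \cite[Proposition~II.1.7]{EN}: the generator of a strongly continuous
semigroup is the closure of its restriction to any subspace of its domain
which is dense in the Banach space and invariant under the semigroup. The
space $\mathcal S$ has these properties.
\end{proof}

\begin{remark}
Let $d\mu_k=c_ke^{-|x|^2}w_k\,dx$. For $s=t=1/2$, with $x,y$ replaced by
$2x,2y$, Proposition \ref{kernel}(4) reads
\[
\int_{\R^N}K(2x,z)K(2y,z)\,d\mu_k(z)=e^{|x|^2+|y|^2}K(2x,y).
\]
This is Dunkl's reproducing formula \cite{D3} for real arguments. It is an
ingredient of the proof in \cite{R1}, and a consequence of the present one.
\end{remark}

\section{Uniqueness of solutions and generalized Hermite polynomials}

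Nothing in this section is used for Theorem \ref{main}. For completeness we
first prove uniqueness in the Cauchy problem. The proof is the classical
barrier argument, as adapted in \cite[Lemma~4.1 and Theorem~4.13]{R1}, and we
claim no novelty for it.

\begin{proposition}
Let $u\in C^2(\R^N\times(0,T))\cap C(\R^N\times[0,T])$ be real, with
$\Delta_ku\ge\partial_tu$, $u(\cdot,0)\le M$ and $u\le Ce^{\lambda|x|^2}$ for
some $C,\lambda>0$. Then $u\le M$. Consequently, the solution in Theorem
\ref{main}(2) is the only one of this regularity which obeys a bound
$|u|\le Ce^{\lambda|x|^2}$.
\end{proposition}

\begin{proof}
For $g\in C^2(\R^N)$ one has \cite{D1}
\[
\Delta_kg(x)=\Delta g(x)+2\sum_{\alpha\in R_+}k(\alpha)
\Bigl[\frac{\partial_\alpha g(x)}{\langle\alpha,x\rangle}
-\frac{g(x)-g(\sigma_\alpha x)}{\langle\alpha,x\rangle^2}\Bigr],
\]
where by Taylor's formula the bracket equals $\frac12\partial_\alpha^2g(x)$ if
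$\langle\alpha,x\rangle=0$. So $\Delta_kg\le0$ at a global maximum of a real
function $g$.

Fix $0<\tau<\min(T,1/(8\lambda))$. By \eqref{product} and \eqref{euler}, the
function $b=(2\tau-t)^{-\kappa}e^{|x|^2/(8\tau-4t)}$ solves
$\partial_tb=\Delta_kb$. For $\epsilon>0$, the function $v=u-\epsilon(b+t)$
tends to $-\infty$ as $|x|\to\infty$, uniformly in $t\in[0,\tau]$. It therefore
attains its maximum on $\R^N\times[0,\tau]$. At a maximum point with $t>0$ we
would have $\Delta_kv\le0\le\partial_tv$, contrary to
$\Delta_kv-\partial_tv\ge\epsilon$. Hence $v\le M$, and $\epsilon\to0$ gives
$u\le M$ for $t\le\tau$. Repetition on successive strips covers all $t<T$, and
continuity covers $t=T$. For uniqueness, apply this to the real and imaginary
parts of a difference of two solutions, and to their negatives.
\end{proof}

We turn to the Hermite polynomials of \cite{R1}. Let
$\{\varphi_\nu:\nu\in\mathbb Z_+^N\}$ be a basis of the polynomials such that
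$\varphi_\nu$ is real and homogeneous of degree $|\nu|$, and
$(\varphi_\nu(T)\varphi_\eta)(0)=\delta_{\nu,\eta}$. Here $\varphi_\nu(T)$ is
well defined because the $T_i$ commute \cite{D1}. Set
$H_\nu=2^{|\nu|}e^{-\Delta_k/4}\varphi_\nu$. The following formulas are
Theorems 3.7 and 3.12 of \cite{R1}.

\begin{proposition}
We have $H_\nu=e^{|x|^2}\varphi_\nu(-T)e^{-|x|^2}$. For $x,y\in\R^N$ and
$r\in\C$ with $|r|<1$,
\[
\sum_\nu\frac{H_\nu(x)H_\nu(y)}{2^{|\nu|}}\,r^{|\nu|}
=\frac{1}{(1-r^2)^{\kappa}}\exp\Bigl(-\frac{r^2(|x|^2+|y|^2)}{1-r^2}\Bigr)
K\Bigl(\frac{2rx}{1-r^2},y\Bigr),
\]
and the series converges absolutely.
\end{proposition}

\begin{proof}
For a polynomial $p$, Lemma \ref{system}(ii) and $H(t)1=1$ show that $H(t)p$ is
a polynomial in $(x,t)$ which reduces to $p$ at $t=0$. Since
$\partial_tH(t)p=H(t)\Delta_kp$, Taylor's formula gives $H(t)p=e^{t\Delta_k}p$.
The same lemma gives $H(\frac14)(2x_i-T_i)=2x_iH(\frac14)$, while
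$2x_i-T_i=e^{|x|^2}(-T_i)e^{-|x|^2}$ as operators. So $e^{\Delta_k/4}$ maps
$e^{|x|^2}\varphi_\nu(-T)e^{-|x|^2}$ to $2^{|\nu|}\varphi_\nu$, which is the
first formula. Together with \eqref{parts} and
$\int p\,d\mu_k=H(\frac14)p(0)$, it yields
\begin{equation}\label{orth}
\int H_\nu H_\eta\,d\mu_k=\int\varphi_\nu(T)H_\eta\,d\mu_k
=2^{|\eta|}(\varphi_\nu(T)\varphi_\eta)(0)=2^{|\eta|}\delta_{\nu,\eta}.
\end{equation}

Denote the right side of the second formula by $M_r(x,y)$. It is holomorphic
in $|r|<1$, say $M_r=\sum m_n(x,y)r^n$. By \eqref{K} it is a holomorphic
function of $r$ and $ry$, so $m_n$ is a polynomial in $y$. For $0<r<1$ and
$t=(1-r^2)/4$ we have $M_r(x,y)\,d\mu_k(y)=\Gamma_k(rx,y,t)w_k(y)\,dy$. Hence,
by homogeneity,
\[
\int M_r(x,y)H_\nu(y)\,d\mu_k(y)
=2^{|\nu|}\bigl(e^{-r^2\Delta_k/4}\varphi_\nu\bigr)(rx)=r^{|\nu|}H_\nu(x).
\]
By \eqref{exp}, $|M_r(x,y)|\le C_xe^{|y|^2/2}$ for complex $|r|\le1/2$, so we
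may compare powers of $r$ under the integral. In view of \eqref{orth}, this
gives $m_n(x,y)=2^{-n}\sum_{|\nu|=n}H_\nu(x)H_\nu(y)$. Absolute convergence
follows from the case $x=y$, because
$2|H_\nu(x)H_\nu(y)|\le H_\nu(x)^2+H_\nu(y)^2$.
\end{proof}

\end{document}
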